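\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
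\newcommand{\ehk}{e_{\mathrm{HK}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\im}{im}

\title{Flat maps that preserve Hilbert--Kunz multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R\to S$ be a flat local homomorphism of Noetherian local rings of characteristic $p>0$ whose closed fiber is formally unmixed. We show that if $R$ and $S$ have the same Hilbert--Kunz multiplicity, then after completion the map is a base change of a flat map between regular local rings. In particular, the closed fiber is a complete intersection, and the two rings have the same embedding codimension. The same conclusion holds if they have the same positive $F$-signature. When $R$ is a field, these statements are the regularity criteria of Watanabe--Yoshida and Huneke--Leuschke. We also prove effective versions: for instance, cutting any local ring by a parameter in the square of its maximal ideal raises the Hilbert--Kunz multiplicity by at least a factor greater than one that depends only on the dimension.
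\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring of prime characteristic $p$. Its \emph{Hilbert--Kunz multiplicity}
\[
\ehk(R)=\lim_{e\to\infty}\frac{\ell(R/\fm^{[p^e]})}{p^{e\dim R}}
\]
exists by \cite{Mon83} and is at least $1$. Its standing as a measure of singularities rests on a theorem of Watanabe and Yoshida: a formally unmixed ring with $\ehk(R)=1$ is regular \cite{WY00}; see also \cite{HY02}.

Two facts are known about a flat local homomorphism $R\to S$. Kunz showed that $\ehk(R)=\ehk(S)$ if the closed fiber is regular \cite[3.9]{Kun76}, and Hanes showed that $\ehk(R)\le\ehk(S)$ always \cite[Theorem 5.2.6]{Han99}. Both enter the Bertini theorem of Datta and Simpson \cite{DS22}, which extends that of Carvajal-Rojas, Schwede and Tucker \cite{CRST21}. There Kunz's equality supplies the first axiom of Cumino, Greco and Manaresi \cite{CGM86}, and Hanes's inequality is used to descend along field extensions.

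This paper addresses the converse problem: which flat maps preserve the Hilbert--Kunz multiplicity? If $R$ is a field, the Watanabe--Yoshida theorem is the answer. In general the closed fiber need not be regular, since a flat map between regular rings, such as $k[[x^2]]\subseteq k[[x]]$, can have a singular fiber. We show that every example arises from such a map by base change. The result also holds for the $F$-signature $s(-)$.

\begin{maintheorem*}[Theorem \ref{thm:main}]
Let $\varphi\colon(R,\fm)\to(S,\fn)$ be a flat local homomorphism of Noetherian local rings of characteristic $p>0$. Suppose that either
\begin{enumerate}
\item[(a)] $\ehk(R)=\ehk(S)$ and $S/\fm S$ is formally unmixed, or
\item[(b)] $s(R)=s(S)>0$.
\end{enumerate}
Then there are a flat local homomorphism $(Q,\fM)\to P$ of complete regular local rings and an ideal $J\subseteq\fM^2$ such that $\widehat\varphi$ is the induced map $Q/J\to P/JP$. In particular, $S/\fm S$ is a complete intersection and $\edim R-\dim R=\edim S-\dim S$.
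\end{maintheorem*}

The ring $R$ is arbitrary, and neither ring is assumed excellent or $F$-finite. When $R$ is a field, (a) is the theorem of Watanabe and Yoshida, and (b) is the theorem of Huneke and Leuschke that $s(S)=1$ forces regularity \cite{HL02}; see also \cite{Yao06}. Our argument uses neither of these theorems.

The method is effective. Suppose that $R$ and $S$ have the same dimension $d$ and that the conclusion of the Main Theorem fails. Then $\ehk(S)/\ehk(R)$ is bounded away from $1$ in terms of $d$ and the length of the fiber (Theorem \ref{thm:gap}). For hypersurface sections only the dimension enters: if $f\in\fm^2$ is a parameter of a $d$-dimensional ring $R$ with Hilbert--Samuel multiplicity $e(R)$, then
\[
\ehk(R/fR)\ \ge\ \ehk(R)+\frac{e(R)}{(2d)^d}
\]
by Theorem \ref{thm:section}. This complements the Bertini theorem of \cite{DS22}: at any point, however singular, a hyperplane that contains the Zariski tangent space and lowers the dimension raises the Hilbert--Kunz multiplicity by a definite factor.

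The results have two limitations. The conclusion of the Main Theorem is necessary for equality but not sufficient (Remarks \ref{rem:examples}). Also, for flat maps we obtain a gap depending only on the dimension just when the fiber is a complete intersection (Corollary \ref{cor:ci}). We do not know whether there is such a gap for arbitrary fibers.

The numerical study of flat local maps goes back to Lech, who proved that $\edim R\le\edim S$ when the dimensions agree \cite{Lec64}. Ma used Hilbert--Kunz multiplicities and the difference of embedding dimensions to attack Lech's conjecture $e(R)\le e(S)$ \cite{Ma17}, and a proof of that conjecture has recently appeared in \cite{OAI26}. We do not use these results. In the absolute case, lower bounds for $\ehk(S)-1$ depending only on the dimension are due to Aberbach and Enescu \cite{AE08}, from whom we borrow the device of adjoining a root of an element.

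\subsection{Structure of the proof of the Main Theorem}
For an $\fn$-primary ideal $I$ of $(S,\fn,k)$, the number
\[
\Delta(I)=\ell(S/I)\,\ehk(S)-\ehk(I)
\]
is nonnegative. Hanes's inequality in equal dimensions is the case $I=\fm S$. We study what happens when $\Delta(I)$ vanishes.
\begin{enumerate}
\item The number $\Delta(I)$ measures how far the Frobenius map $S/I\to S/I^{[q]}$ is from being flat. It therefore bounds $\Tor^{S/I}_j(k,K)$ from above when $j>\dim S$ and $K$ is a Koszul complex over $S/I^{[q]}$ on $\dim S$ elements.
\item For a suitable $K$, the $q$-th Frobenius power of the minimal resolution of $k$ maps to $K$ (Lemma \ref{lem:koszul}). This bounds the same module from below in terms of the rank of $\Tor_j^S(k,k)\to\Tor_j^{S/I}(k,k)$ (Theorem \ref{thm:defect}).
\item That rank is nonzero for every even $j$ if some defining equation of $S$ is a minimal equation of $S/I$ (Lemma \ref{lem:divided}). If no equation of $S$ is a minimal equation of the closed fiber, then $\varphi$ comes from regular rings (Proposition \ref{prop:model}).
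\item A fiber of positive dimension is approximated by Artinian quotients with $\Delta=0$, obtained from limit closures of parameter ideals (Proposition \ref{prop:unmixed}).
\end{enumerate}

Step (2) is a quantitative form of an idea of Avramov, Iyengar and Miller, that Koszul complexes become trivial after restriction along a high power of Frobenius \cite{AIM06,AHIY12}. Playing divided powers against the boundedness of a Koszul complex, as steps (1) and (3) do, is modeled on Avramov's work on flat maps \cite{Avr75}. Here it is applied to maps that are only asymptotically flat. Asymptotic vanishing of Tor along Frobenius was used as a regularity criterion by Aberbach and Li \cite{AL08}.

\section{Preliminaries}

In this section we collect the facts about Hilbert--Kunz multiplicity and $F$-signature that we need, and translate the conclusion of the Main Theorem into a statement about Tor.

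\subsection{Notation and conventions}
All rings are commutative and Noetherian of prime characteristic $p$, and $q=p^e$. For a local ring $(S,\fn,k)$, we write $\ell$ for length and put $\ecodim S=\edim S-\dim S$. We call $S$ \emph{formally unmixed} if $\dim\widehat S/\fp=\dim S$ for every associated prime $\fp$ of $\widehat S$. For a sequence $\bx=x_1,\dots,x_h$ we write $\bx^t=x_1^t,\dots,x_h^t$. We use the convention $0^0=1$.

Base change along the $e$-th Frobenius endomorphism is denoted $F^e$. This functor is right exact, it sends $S/I$ to $S/I^{[q]}$, and it raises the entries of a map of free modules to the $q$-th power.

\subsection{The Hilbert--Kunz defect of an ideal}
Let $(S,\fn,k)$ have dimension $d$. For an ideal $I$ of finite colength put
\[
\ehk(I)=\lim_{e\to\infty}\frac{\ell(S/I^{[q]})}{q^d},\qquad
\Delta(I)=\ell(S/I)\,\ehk(S)-\ehk(I).
\]
We call $\Delta(I)$ the \emph{defect} of $I$. The next two lemmas are standard.

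\begin{lemma}\label{lem:superadditive}
Let $I$ be an ideal of finite colength.
\begin{enumerate}
\item If $S/I$ has a finite filtration with factors $S/\fa_i$, then $\Delta(I)\ge\sum_i\Delta(\fa_i)$.
\item If $I\subseteq I'$, then $\Delta(I)\ge\Delta(I')\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Right exactness of $F^e$ gives $\ell(S/I^{[q]})\le\sum_i\ell(S/\fa_i^{[q]})$, while $\ell(S/I)=\sum_i\ell(S/\fa_i)$. This proves (1). Since $\Delta(\fn)=0$, part (2) follows from (1) by using composition series of $I'/I$ and of $S/I'$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $(S,\fn)$ have dimension $d$.
\begin{enumerate}
\item Let $(R,\fm)\to S$ be flat and local, and let $\bx$ be a sequence in $S$ that is a system of parameters of $S/\fm S$. Then
\[
\ehk(\fm S+(\bx))\ge e(\bx;S/\fm S)\,\ehk(R).
\]
If $\dim R=d$, then $\ehk(\fm S)=\ell(S/\fm S)\,\ehk(R)$.
\item Let $\fp$ be a prime with $\height\fp+\dim S/\fp=d$, and let $\bx$ be a system of parameters of $S/\fp$. Then $\ehk(\fp+(\bx))\ge e(\bx;S/\fp)\,\ehk(S_\fp)$.
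\item If $f\in\fn$ and $\dim S/fS=d-1$, then $\ehk(S)\le\ehk(S/fS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be $\fm S$ or $\fp$, and let $h=\dim S/I$. Then
\[
\ell\bigl(S/(I^{[q]}+(\bx^q))\bigr)\ge e(\bx^q;S/I^{[q]})=q^h\,e(\bx;S/I^{[q]}),
\]
with equality if $h=0$. In case (1), flatness shows that $S/I^{[q]}$ has a filtration by $\ell(R/\fm^{[q]})$ copies of $S/I$, and that $d=\dim R+h$. In case (2), the associativity formula gives $e(\bx;S/I^{[q]})=\ell(S_\fp/\fp^{[q]}S_\fp)\,e(\bx;S/\fp)$. In both cases, divide by $q^d$ and take the limit.

For (3), the powers of $f$ filter $S/\fn^{[q]}$ by $q$ quotients of $S/(\fn^{[q]}+fS)$.
\end{proof}

\subsection{$F$-signature}\label{subsec:signature}
Let $E_S$ be the injective hull of $k$. The image of $F^e(k)\to F^e(E_S)$ is a cyclic module $S/I_e(S)$, where $I_e(S)\supseteq\fn^{[q]}$. Put $a_e(S)=\ell(S/I_e(S))$. The \emph{$F$-signature} is
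\[
s(S)=\lim_{e\to\infty}a_e(S)/q^d.
\]
This is Yao's extension \cite{Yao06} of the definition in \cite{HL02}, and the limit exists by \cite{Tuc12}. We use two known facts.
\begin{enumerate}
\item If $R\to S$ is flat and local with regular closed fiber, then $s(R)=s(S)$ \cite[Theorem 5.6]{Yao06}.
\item If $s(S)>0$, then $\widehat S$ is weakly $F$-regular \cite{HL02,Yao06}, so $S$ is Cohen--Macaulay \cite{HH90}.
\end{enumerate}

\subsection{Inherited equations and regular models}
Given $(S,\fn,k)$, fix a minimal Cohen presentation $\widehat S=P/J_S$. Thus $(P,\fN)$ is a complete regular local ring of characteristic $p$ and $J_S\subseteq\fN^2$. For an ideal $I\subseteq\fn$, let $\widetilde I\subseteq P$ be the preimage of $I\widehat S$.

\begin{definition}
We say that $I$ \emph{inherits an equation} if $J_S\not\subseteq\fN\widetilde I$, that is, if some element of $J_S$ is a minimal generator of $\widetilde I$. We also put
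\[
\tau_j(I)=\dim_k\im\bigl(\Tor_j^S(k,k)\to\Tor_j^{S/I}(k,k)\bigr).
\]
\end{definition}

The ideal $\fn$ does not inherit an equation, because $J_S\subseteq\fN^2$. The numbers $\tau_j(I)$ do not change under completion or under $S\to S[T]_{\fn S[T]}$.

\begin{lemma}\label{lem:divided}
If $I$ inherits an equation, then $\tau_j(I)\ge1$ for every even $j\ge0$.
\end{lemma}

\begin{proof}
We may assume that $S=P/J_S$. Put $\Lambda=S/I$ and choose $f\in J_S\setminus\fN\widetilde I$. Choose a regular system of parameters $x_1,\dots,x_v$ of $P$ such that $x_{m+1},\dots,x_v$ lie in $\widetilde I$ and form a basis of $(\widetilde I+\fN^2)/\fN^2$. Let bars denote images in $\overline P=P/(x_{m+1},\dots,x_v)$, and let $\overline I$ be the image of $\widetilde I$. Then $\Lambda=\overline P/\overline I$ is a minimal Cohen presentation.

We claim that $\bar f$ is a minimal generator of $\overline I$. Otherwise $f=g+\sum_{i>m}c_ix_i$ with $g\in\fN\widetilde I$. Since $f$ and $g$ lie in $\fN^2$, all $c_i$ lie in $\fN$. Then $f\in\fN\widetilde I$, a contradiction.

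Write $f=\sum_i a_ix_i$ with $a_i\in\fN$, and put $H=P/(f)$. By \cite[Theorem 4]{Tat57}, the minimal $H$-free resolution of $k$ is
\[
H\langle X_1,\dots,X_v,Y\rangle,\qquad \partial X_i=x_i,\quad \partial Y=\textstyle\sum_i a_iX_i,
\]
where the $X_i$ are exterior variables and $Y$ is a divided power variable of degree $2$.

The first Koszul homology of $\Lambda$ on $x_1,\dots,x_m$ is isomorphic to $\overline I/\fN\overline I$, and the cycle $\sum_{i\le m}a_iX_i$ corresponds to $\bar f$. Its class is therefore part of a basis. So the acyclic closure $\Lambda\langle X_1,\dots,X_m,Y',\dots\rangle$ of $k$ over $\Lambda$ can be constructed with a variable $Y'$ of degree $2$ such that $\partial Y'=\sum_{i\le m}a_iX_i$. By the theorem of Gulliksen and Schoeller \cite[Theorem 6.3.5]{Avr98}, the acyclic closure is a \emph{minimal} free resolution of $k$.

Send $X_i$ to $X_i$ for $i\le m$ and to $0$ for $i>m$, and send $Y^{(n)}$ to $Y'^{(n)}$. This defines a map of resolutions over $H\to\Lambda$. Each $Y'^{(n)}$ is a basis element, so $\Tor^H_{2n}(k,k)\to\Tor^\Lambda_{2n}(k,k)$ is nonzero. This map factors through $\Tor_{2n}^S(k,k)$, because $f\in J_S$.
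\end{proof}

\begin{definition}
A flat local homomorphism $\varphi\colon R\to S$ \emph{has a regular model} if there are a flat local homomorphism $(Q,\fM)\to P$ of complete regular local rings and an ideal $J\subseteq\fM^2$ such that $\widehat\varphi$ is isomorphic to $Q/J\to P/JP$.
\end{definition}

In this situation the completed closed fiber $P/\fM P$ is a complete intersection. Moreover $\edim S-\edim R=\dim P-\dim Q=\dim S-\dim R$, so $\ecodim R=\ecodim S$. A minimal $Q$-free resolution of $\widehat R$ base changes to a minimal $P$-free resolution of $\widehat S$. Hence $S$ is a hypersurface, a complete intersection, Gorenstein or Cohen--Macaulay exactly when $R$ is.

\begin{proposition}\label{prop:model}
Let $\varphi\colon(R,\fm)\to(S,\fn)$ be flat and local. If $\fm S$ does not inherit an equation, then $\varphi$ has a regular model.
\end{proposition}

\begin{proof}
We may assume that $R$ and $S$ are complete. Write $R=Q/J$, where $Q=\kappa[[y_1,\dots,y_v]]$ has maximal ideal $\fM$ and $J\subseteq\fM^2$. The field $\kappa$ is separable over $\mathbb F_p$, hence $0$-smooth \cite[Theorem 26.9]{Mat86}. So $\kappa\to S=P/J_S$ lifts to $P$. Lifting the images of the $y_i$ as well, we obtain a local homomorphism $Q\to P$ that induces $\varphi$.

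Put $I=\fm S$, so that $\widetilde I=\fM P+J_S$. By hypothesis $J_S\subseteq\fN\widetilde I$, and Nakayama's lemma gives $\widetilde I=\fM P$. Thus the surjection $P/JP\to S$ is an isomorphism modulo $\fm$. As $S$ is flat over $R$, its kernel $L$ satisfies $L=\fm L$, so $L=0$. Therefore $J_S=JP\subseteq\widetilde I^{\,2}$.

By flatness again,
\[
\widetilde I/\widetilde I^{\,2}=\fm S/\fm^2S\cong(\fm/\fm^2)\otimes_RS
\]
is a free $P/\widetilde I$-module with basis $y_1,\dots,y_v$. The theorem of Ferrand and Vasconcelos \cite[Theorem 2.2.8]{BH98} says that an ideal of finite projective dimension in a local ring is generated by a regular sequence if its conormal module is free. So the minimal generators $y_1,\dots,y_v$ of $\widetilde I$ form a regular sequence in $P$. Hence $\Tor_1^Q(\kappa,P)=0$, and $Q\to P$ is flat by the local criterion.
\end{proof}

\section{A lower bound on the Hilbert--Kunz defect}

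We now bound $\Delta(I)$ from below in terms of $\tau_j(I)$. Throughout this section, $(S,\fn,k)$ is a local ring of dimension $d$.

\subsection{Frobenius powers of a resolution and Koszul complexes}

\begin{setting}\label{set:reduction}
The field $k$ is infinite, $\bz=z_1,\dots,z_d$ generates a reduction of $\fn$, and $G$ is the minimal $S$-free resolution of $k$. The associated graded ring $\operatorname{gr}_\fn S$ is a finite graded module over $k[Z_1,\dots,Z_d]$, where $Z_i$ acts as the class of $z_i$ in $\fn/\fn^2$. Fix a finite graded free resolution of this module, and let $c$ bound the degrees of all its basis elements. For $q>c+d$ put
\[
t=t(q)=\lfloor(q-c)/d\rfloor .
\]
If $d=0$, then $\bz$ is empty and we put $t=1$.
\end{setting}

\begin{lemma}\label{lem:koszul}
In Setting \ref{set:reduction}, there is a map of complexes $\psi\colon F^e(G)\to K(\bz^t;S)$ to the Koszul complex that is the identity of $S$ in degree $0$. In particular, $\fn^{[q]}\subseteq(\bz^t)$.
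\end{lemma}

\begin{proof}
Write $K=K(\bz^t;S)$. We first show that for every $i\ge0$, each cycle in $\fn^qK_i$ is a boundary.

Filter $K$ by the subcomplexes $K^{[N]}$ with $K^{[N]}_i=\fn^{N-it}K_i$, where $\fn^a=S$ for $a\le0$. The quotient $K^{[N]}/K^{[N+1]}$ is the part of internal degree $N$ of the Koszul complex of $Z_1^t,\dots,Z_d^t$ on $\operatorname{gr}_\fn S$. The homology of that Koszul complex is
\[
\Tor^{k[Z]}_*\bigl(k[Z]/(Z_1^t,\dots,Z_d^t),\ \operatorname{gr}_\fn S\bigr).
\]
Computing it from the fixed resolution of $\operatorname{gr}_\fn S$, we see that it vanishes in internal degrees greater than $c+d(t-1)$. Since $q>c+d(t-1)$, the complex $K^{[N]}/K^{[N+1]}$ is exact for all $N\ge q$.

A cycle in $\fn^qK_i$ lies in $K^{[q]}$. Modulo boundaries, it can therefore be moved into $K^{[N]}$ for every $N$. By Krull's intersection theorem applied to $K_i/\partial K_{i+1}$, it is a boundary.

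Now put $\psi_0=\mathrm{id}$, and suppose that $\psi_0,\dots,\psi_i$ have been constructed and commute with the differentials. The differential of $F^e(G)$ has entries in $\fn^{[q]}\subseteq\fn^q$. So $\psi_i\partial$ maps the free module $F^e(G_{i+1})$ into the cycles in $\fn^qK_i$. These are boundaries, so $\psi_i\partial$ lifts to a map $\psi_{i+1}\colon F^e(G_{i+1})\to K_{i+1}$.
\end{proof}

\subsection{The defect of an ideal of finite colength}

\begin{theorem}\label{thm:defect}
Let $I$ be an $\fn$-primary ideal of colength $r\ge2$. Let $j>d$, and put $C=r^d(r-1)^{j-d-1}$.
\begin{enumerate}
\item We have $\tau_j(I)\,e(S)\le d^d\,C\,\Delta(I)$.
\item For all sufficiently large $q$ and all ideals $\fa\supseteq I^{[q]}$,
\[
\tau_j(I)\,\ell(S/\fa)\le(rd+1)^d\,C\,\Bigl(r\,\ell\bigl(S/(\fa+\fn^{[q]})\bigr)-\ell(S/\fa)\Bigr).
\]
\end{enumerate}
In particular, if $\Delta(I)=0$, then $\Tor_j^S(k,k)\to\Tor_j^{S/I}(k,k)$ is zero for all $j>d$.
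\end{theorem}

\begin{proof}
All quantities are preserved by $S\to S[T]_{\fn S[T]}$, so we may work in Setting \ref{set:reduction}. Let $q>c+d$ and $\fa\supseteq I^{[q]}$. Put $\Lambda=S/I$ and $B=S/\fa$, and regard $B$ as a $\Lambda$-algebra through $s\mapsto s^q$. Tensor products with $B$ over $\Lambda$ are $B$-modules, and their lengths are always taken over $B$. Put
\[
\mu=\ell(k\otimes_\Lambda B)=\ell\bigl(S/(\fa+\fn^{[q]})\bigr),\qquad \delta=r\mu-\ell(B).
\]
Let $G'$ be the minimal $\Lambda$-free resolution of $k$, and put
\[
M=K(\bz^t;B),\qquad B_0=H_0(M)=S/(\fa+(\bz^t)).
\]
We estimate the length of $H_j(G'\otimes_\Lambda M)$ from both sides.

\smallskip
\noindent\emph{Upper bound.}
The maximal ideal $\fn\Lambda$ has a composition series with $r-1$ factors. Hence
\[
\ell\bigl(\Tor_i^\Lambda(\fn\Lambda,B)\bigr)\le(r-1)\,\ell\bigl(\Tor_i^\Lambda(k,B)\bigr)\qquad(i\ge0).
\]
The case $i=0$ and the exact sequence
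\[
0\to\Tor_1^\Lambda(k,B)\to\fn\Lambda\otimes_\Lambda B\to B\to k\otimes_\Lambda B\to0
\]
give $\ell(\Tor_1^\Lambda(k,B))\le(r-1)\mu-\ell(B)+\mu=\delta$. For $i\ge1$ we have $\Tor_{i+1}^\Lambda(k,B)\cong\Tor_i^\Lambda(\fn\Lambda,B)$. By induction,
\[
\ell\bigl(\Tor_i^\Lambda(k,B)\bigr)\le(r-1)^{i-1}\delta\qquad(i\ge1).
\]
Filter $G'\otimes_\Lambda M$ by Koszul degree. The $i$-th factor is a sum of $\binom di$ copies of $G'\otimes_\Lambda B$ shifted by $i$. Since $j-i\ge1$ for $0\le i\le d$, we obtain
\begin{equation}\label{eq:upper}
\ell\bigl(H_j(G'\otimes_\Lambda M)\bigr)\le\sum_{i=0}^d\binom di(r-1)^{j-i-1}\delta=C\delta.
\end{equation}

\smallskip
\noindent\emph{Lower bound.}
By Lemma \ref{lem:koszul}, $\fn^{[q]}B_0=0$. So $\Lambda$ acts on $B_0$ through $k$, and $G'\otimes_\Lambda B_0$ has zero differential. The augmentation $M\to B_0$ thus induces a $B$-linear map
\[
\pi\colon H_j(G'\otimes_\Lambda M)\longrightarrow\Tor_j^\Lambda(k,k)\otimes_kB_0.
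\]
Let $\theta$ be the composite of the canonical map $G\to F^e(G)$, the map $\psi$ of Lemma \ref{lem:koszul}, and the projection $K(\bz^t;S)\to M$. It commutes with the differentials, $\theta(1)=1$, and $\theta(sg)=s^q\theta(g)$ for $s\in S$. In other words, $\theta$ is $S$-linear when $S$ acts on $M$ through $\Lambda$. Let $\gamma\colon G\to G'$ be an $S$-linear map of complexes that lifts the identity of $k$. We obtain a map of complexes
\[
\gamma\otimes\theta\colon G\otimes_SG\longrightarrow G'\otimes_\Lambda M.
\]
The composite $G\xrightarrow{\theta}M\to B_0$ factors through the augmentation $G\to k$, and $G\otimes_SG\to G\otimes_Sk$ is a quasi-isomorphism. Therefore the composite
\[
\Tor_j^S(k,k)=H_j(G\otimes_SG)\longrightarrow H_j(G'\otimes_\Lambda M)\xrightarrow{\ \pi\ }\Tor_j^\Lambda(k,k)\otimes_kB_0
\]
sends $\xi$ to $\gamma_*(\xi)\otimes1$, where $\gamma_*$ is the natural map on Tor. The image of $\pi$ is a $B$-submodule, so it contains $\im(\gamma_*)\otimes_kB_0\cong B_0^{\oplus\tau_j(I)}$. Together with \eqref{eq:upper}, this gives
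\begin{equation}\label{eq:both}
\tau_j(I)\,\ell\bigl(S/(\fa+(\bz^t))\bigr)\le C\delta.
\end{equation}

\smallskip
For (1), take $\fa=I^{[q]}$, which is contained in $(\bz^t)$. The length in \eqref{eq:both} is then $\ell(S/(\bz^t))\ge t^de(S)$. As $q\to\infty$, we have $t^d/q^d\to d^{-d}$ and $\delta/q^d\to\Delta(I)$. This proves (1).

For (2), note that $\fn^r\subseteq I$, so $z_i^{rq}\in\fa$ for each $i$. If $d\ge1$, then $(rd+1)t\ge rq$ for large $q$. The monomials in $z_1^t,\dots,z_d^t$ with exponents at most $rd$ then give a filtration of $B$ by $(rd+1)^d$ quotients of $B_0$. Thus $\ell(B)\le(rd+1)^d\ell(B_0)$, which also holds if $d=0$. Now (2) follows from \eqref{eq:both}.
\end{proof}

\begin{corollary}\label{cor:defect}
Let $I$ be an $\fn$-primary ideal of colength $r$ that inherits an equation. Then $r\ge2$ and
\[
\Delta(I)\ge\frac{e(S)}{d^d\,r^d\,(r-1)}>0.
\]
Moreover, for all sufficiently large $q$ and all ideals $\fa\supseteq I^{[q]}$,
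\begin{equation}\label{eq:general-a}
\ell(S/\fa)\le(rd+1)^d\,r^d\,(r-1)\Bigl(r\,\ell\bigl(S/(\fa+\fn^{[q]})\bigr)-\ell(S/\fa)\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
We have $r\ge2$ because $I\ne\fn$. Let $j$ be the even element of $\{d+1,d+2\}$. Then $\tau_j(I)\ge1$ by Lemma \ref{lem:divided}, and $C\le r^d(r-1)$ in Theorem \ref{thm:defect}.
\end{proof}

\subsection{Ideals of positive dimension}
The ideals $\fb(\bx)$ in the next proof are limit closures of parameter ideals. For their relation to the unmixed part of a ring, see \cite{CQ22}.

\begin{proposition}\label{prop:unmixed}
Let $I\subseteq\fn$ be an ideal such that $\Lambda=S/I$ is formally unmixed. Suppose that
\begin{equation}\label{eq:equimultiple}
\ehk(I+(\bx))\ge e(\bx;\Lambda)\,\ehk(S)
\end{equation}
for every sequence $\bx$ in $S$ that is a system of parameters of $\Lambda$. Then $I$ does not inherit an equation.
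\end{proposition}

\begin{proof}
Let $h=\dim\Lambda$. If $h=0$, the hypothesis says that $\Delta(I)\le0$, and Corollary \ref{cor:defect} applies. So let $h\ge1$. We will use \eqref{eq:equimultiple} only for the powers of one system of parameters, so we may assume that $S$ is complete.

For a system of parameters $\bx$ of $\Lambda$, let $\fb(\bx)\subseteq S$ be the annihilator of the class $[1/(x_1\cdots x_h)]\in H^h_\fn(\Lambda)$. Explicitly,
\[
\fb(\bx)=\bigcup_{s\ge0}\Bigl(\bigl(I+(\bx^{s+1})\bigr):(x_1\cdots x_h)^s\Bigr).
\]
This ideal contains $I+(\bx)$. We claim that $\Delta(\fb(\bx))=0$.

Fix $n\ge1$. List the elements of $\{0,\dots,n-1\}^h$ as $\alpha_1,\dots,\alpha_{n^h}$, in an order that refines the componentwise partial order. Put
\[
\fc_i=I+(\bx^n)+(x^{\alpha_l}:l\ge i),\qquad \fa_i=(\fc_{i+1}:x^{\alpha_i}).
\]
The ideals $\fc_i$ give a filtration of $S/(I+(\bx^n))$ with factors $S/\fa_i$. Write $\alpha_i=(b_1,\dots,b_h)$. For $l>i$, some coordinate of $\alpha_l$ exceeds the corresponding coordinate of $\alpha_i$. Hence
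\[
\fc_{i+1}\subseteq I+(x_1^{b_1+1},\dots,x_h^{b_h+1}).
\]
Multiplying by $\prod_\nu x_\nu^{n-b_\nu}$ shows that $\fa_i\subseteq\fb(\bx)$. By Lemma \ref{lem:superadditive} and \eqref{eq:equimultiple},
\[
0\le n^h\Delta(\fb(\bx))\le\sum_i\Delta(\fa_i)\le\Delta(I+(\bx^n))
\le\Bigl(\ell\bigl(\Lambda/(\bx^n)\bigr)-n^he(\bx;\Lambda)\Bigr)\ehk(S).
\]
The right side is $o(n^h)$ by Lech's limit formula \cite[Theorem 14.12]{Mat86}. This proves the claim.

Now fix $\bx$ and put $\fb_N=\fb(\bx^N)$. These ideals form a decreasing sequence. The classes $[1/(x_1\cdots x_h)^N]$ generate $H^h_\fn(\Lambda)$, so $\bigcap_N\fb_N$ is the annihilator of this module. The ring $\Lambda$ is complete and unmixed, so it is finite and torsion-free over a complete regular local subring $A$. By local duality, the Matlis dual of $H^h_\fn(\Lambda)$ is $\Hom_A(\Lambda,A)$, which is a faithful $\Lambda$-module. Thus $\bigcap_N\fb_N=I$.

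By Chevalley's lemma, for every $m\ge1$ there is $N$ with $\fb_N\subseteq I+\fn^m$. This ideal is $\fn$-primary and has defect zero, so it does not inherit an equation by Corollary \ref{cor:defect}. Therefore
\[
J_S\subseteq\fN\,\widetilde{\fb_N}\subseteq\fN\widetilde I+\fN^{m+1}.
\]
Since $m$ is arbitrary, $J_S\subseteq\fN\widetilde I$.
\end{proof}

The proposition also applies to localization. Smirnov studied the equality $\ehk(S_\fp)=\ehk(S)$ when $S/\fp$ is regular \cite{Smi19}. The following consequence restricts the singularities that $S/\fp$ can have.

\begin{corollary}
Let $\fp$ be a prime such that $\height\fp+\dim S/\fp=d$ and $S/\fp$ is formally unmixed. If $\ehk(S_\fp)=\ehk(S)$, then $J_S\subseteq\fN\widetilde\fp$. That is, no equation of $S$ is a minimal equation of $S/\fp$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:lower}(2) with Proposition \ref{prop:unmixed}.
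\end{proof}

\section{Flat maps and sections that preserve Hilbert--Kunz multiplicity}

In this section we prove the Main Theorem and its effective versions.

\begin{theorem}\label{thm:main}
Let $\varphi\colon(R,\fm)\to(S,\fn)$ be a flat local homomorphism. Suppose that either
\begin{enumerate}
\item[(a)] $\ehk(R)=\ehk(S)$ and $S/\fm S$ is formally unmixed, or
\item[(b)] $s(R)=s(S)>0$.
\end{enumerate}
Then $\varphi$ has a regular model. In particular, $S/\fm S$ is a complete intersection and $\ecodim R=\ecodim S$.
\end{theorem}

\subsection{An effective version for zero-dimensional fibers}

\begin{theorem}\label{thm:gap}
Let $\varphi\colon(R,\fm)\to(S,\fn,k)$ be a flat local homomorphism of rings of the same dimension $d$, and put $r=\ell(S/\fm S)$. Suppose that $\fm S$ inherits an equation, as it does whenever $\varphi$ has no regular model. Then
\begin{enumerate}
\item $\displaystyle \ehk(S)\ge\ehk(R)+\frac{e(S)}{d^d\,r^{d+1}(r-1)}\ge\Bigl(1+\frac1{d^d\,r^{d+1}(r-1)}\Bigr)\ehk(R)$;
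\item $\displaystyle s(S)\le\Bigl(1-\frac1{(rd+1)^d\,r^d\,(r-1)^2}\Bigr)s(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The remark about regular models is Proposition \ref{prop:model}.

(1) By Lemma \ref{lem:lower}(1), $\Delta(\fm S)=r(\ehk(S)-\ehk(R))$. The first inequality is therefore Corollary \ref{cor:defect}. The second follows from $e(S)\ge\ehk(S)\ge\ehk(R)$.

(2) Put $\Lambda=S/\fm S$ and $W=E_R\otimes_RS$. By flatness, the inclusion $R/\fm\subseteq E_R$ induces an inclusion $\Lambda\subseteq W$. Frobenius commutes with $\varphi$, so flatness also identifies the image of $F^e(\Lambda)\to F^e(W)$ with $S/\fa$, where $\fa=I_e(R)S$. We have
\[
\fa\supseteq(\fm S)^{[q]},\qquad \ell(S/\fa)=r\,a_e(R).
\]

Choose a composition series $\Lambda=\Lambda_0\supset\Lambda_1=\fn\Lambda\supset\dots\supset\Lambda_r=0$, and let $V_i$ be the image of $F^e(\Lambda_i)$ in $F^e(W)$. Then $V_0\cong S/\fa$ and $V_0/V_1\cong S/(\fa+\fn^{[q]})$.

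Fix $i<r$. Since $E_S$ is injective, there is a map $W\to E_S$ that kills $\Lambda_{i+1}$ and sends $\Lambda_i$ onto the socle $k$. The induced map $F^e(W)\to F^e(E_S)$ kills $V_{i+1}$ and sends $V_i$ onto the image of $F^e(k)$. Hence $\ell(V_i/V_{i+1})\ge a_e(S)$. Using this for $i=1,\dots,r-1$, we get
\[
\ell\bigl(S/(\fa+\fn^{[q]})\bigr)\le r\,a_e(R)-(r-1)\,a_e(S),
\]
and so
\[
r\,\ell\bigl(S/(\fa+\fn^{[q]})\bigr)-\ell(S/\fa)\le r(r-1)\bigl(a_e(R)-a_e(S)\bigr).
\]
For large $q$, inequality \eqref{eq:general-a} now gives
\[
a_e(R)\le(rd+1)^d\,r^d\,(r-1)^2\bigl(a_e(R)-a_e(S)\bigr).
\]
Divide by $q^d$ and let $q\to\infty$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:model}, it suffices to show that $I=\fm S$ does not inherit an equation.

In case (a), Lemma \ref{lem:lower}(1) shows that $I$ satisfies \eqref{eq:equimultiple}. So Proposition \ref{prop:unmixed} applies.

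In case (b), $S$ is Cohen--Macaulay by Subsection \ref{subsec:signature}, and hence so is $S/I$. Choose a sequence $\bx=x_1,\dots,x_h$ in $S$ that is a system of parameters of $S/I$. For $N\ge1$, extend $\varphi$ to
\[
R'=R[X_1,\dots,X_h]_{(\fm,X_1,\dots,X_h)}\longrightarrow S,\qquad X_i\longmapsto x_i^N.
\]
Modulo $\fm$ this map is flat, because $\bx^N$ is a regular sequence on $S/I$. By the fiberwise criterion for flatness, the map itself is flat. Furthermore $\dim R'=\dim S$ and $s(R')=s(R)=s(S)>0$. By Theorem \ref{thm:gap}(2), the ideal $I+(\bx^N)$ does not inherit an equation. Thus $J_S\subseteq\fN\widetilde I+\fN^{N+1}$ for all $N$, and so $J_S\subseteq\fN\widetilde I$.
\end{proof}

For schemes we obtain a partial converse to the property of $\ehk$ that serves as the first Bertini axiom in \cite{CRST21,DS22}.

\begin{corollary}
Let $g\colon Y\to Z$ be a flat morphism of finite type between Noetherian schemes of characteristic $p$. Suppose that the fibers of $g$ are equidimensional and have no embedded points, and that $\ehk(\cO_{Y,y})=\ehk(\cO_{Z,g(y)})$ for all $y\in Y$. Then $g$ is a local complete intersection morphism.
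\end{corollary}

\begin{proof}
The local rings of the fibers are unmixed and excellent, hence formally unmixed. They are complete intersections by Theorem \ref{thm:main}.
\end{proof}

\subsection{Hypersurface sections and complete intersection fibers}

\begin{theorem}\label{thm:section}
Let $(R,\fm)$ have dimension $d\ge1$, and let $f\in\fm^2$ satisfy $\dim R/fR=d-1$. Then
\[
\ehk(R/fR)\ge\ehk(R)+\frac{e(R)}{(2d)^d}\ge\Bigl(1+\frac1{(2d)^d}\Bigr)\ehk(R).
\]
\end{theorem}

\begin{proof}
The ring $S=R[x]/(x^2-f)$ is local and free of rank $2$ over $R$, and its closed fiber has length $2$. Since $x^2-f\in(\fm,x)^2$, we have $\edim S=\edim R+1$. So $R\to S$ has no regular model. The element $x$ is integral over $\fm S$, so $e(S)=e(\fm S)=2e(R)$. Theorem \ref{thm:gap}(1) with $r=2$ gives
\[
\ehk(S)\ge\ehk(R)+\frac{2e(R)}{d^d\,2^{d+1}}.
\]
Finally, $S/xS=R/fR$, so $\ehk(R/fR)\ge\ehk(S)$ by Lemma \ref{lem:lower}(3).
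\end{proof}

\begin{corollary}\label{cor:ci}
Let $(R,\fm)\to S$ be a flat local homomorphism whose closed fiber is a complete intersection, and put $D=\dim S+1$. If $\ecodim S\ne\ecodim R$, then
\[
\ehk(S)\ge\Bigl(1+\frac1{(2D)^D}\Bigr)\ehk(R).
\]
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{AFH94}, there is a factorization $R\to A\to\widehat S$ in which $(A,\fm_A)$ is a complete local ring, $R\to A$ is flat with regular closed fiber, and $A\to\widehat S$ is surjective. We have $\ehk(A)=\ehk(R)$ by \cite[3.9]{Kun76}, and hence $\ecodim A=\ecodim R$ by Theorem \ref{thm:main}.

Let $L$ be the kernel of $A\to\widehat S$. Since $\widehat S$ is flat over $R$, the module $L/\fm L$ is the kernel of $A/\fm A\to\widehat S/\fm\widehat S$. This is a surjection from a regular ring onto a complete intersection. By Nakayama's lemma, $L$ is generated by $n=\dim A-\dim S$ elements $f_1,\dots,f_n$, which are then part of a system of parameters.

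If the $f_i$ were linearly independent modulo $\fm_A^2$, we would have $\ecodim S=\ecodim A$. So, after changing generators, we may assume that $f_n\in\fm_A^2$. The ring $A'=A/(f_1,\dots,f_{n-1})$ has dimension $D$, and $\ehk(A')\ge\ehk(A)$ by Lemma \ref{lem:lower}(3). Apply Theorem \ref{thm:section} to $\widehat S=A'/f_nA'$.
\end{proof}

\begin{remarks}\label{rem:examples}
We close with three examples that delimit Theorem \ref{thm:main}.
\begin{enumerate}
\item Nothing more can be said about the closed fiber. Let $f_1,\dots,f_c$ be a regular sequence in the maximal ideal of $k[[x_1,\dots,x_n]]$, and let $R_0$ be any complete local ring with coefficient field $k$. The map
\[
R_0[[y_1,\dots,y_c]]\to R_0[[x_1,\dots,x_n]],\qquad y_i\mapsto f_i,
\]
is flat and preserves both $\ehk$ and $s$. Its closed fiber is $k[[x_1,\dots,x_n]]/(f_1,\dots,f_c)$.
\item Unmixedness cannot be dropped in (a). The map $k\to k[[x,y]]/(x^2,xy)$ preserves $\ehk$, and its fiber is not a complete intersection.
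\item A regular model does not force equality. The ring $k[[u,v,y]]/(uv-y^n)$ has Hilbert--Kunz multiplicity $2-1/n$. The substitution $y\mapsto y^2$ gives a flat map with a regular model from the case $n=2$ to the case $n=4$, and it raises $\ehk$ from $3/2$ to $7/4$.
\end{enumerate}
\end{remarks}

\end{document}
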